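\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=2.5cm,right=2.5cm,bottom=3cm,top=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\ddc}{\sqrt{-1}\partial\bar\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\oc}{\overline\chi}
\newcommand{\od}{\overline d}
\newcommand{\om}{\overline\mu}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title[Exponential Gromov-Hausdorff convergence]{Exponential Gromov-Hausdorff convergence of twisted conical K\"ahler-Ricci flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a twisted conical K\"ahler-Ricci flow with semi-ample limiting class converges exponentially fast, in the Gromov-Hausdorff distance, to the base of the associated fibration. The base may be singular and of any dimension, the fibration may have singular fibers, and the cone divisor may be any simple normal crossing divisor. The rate appears to be new even for the usual normalized K\"ahler-Ricci flow. We also give a short pluripotential proof that the limit is homeomorphic to the base.
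\end{abstract}

\maketitle

\section{Introduction}

A K\"ahler-Ricci flow which exists for all time is expected to converge to a canonical metric on a canonical model. This paper establishes such convergence, with a rate, in the presence of cone singularities and a twisting form.

Let $(X,\omega_0)$ be a compact connected K\"ahler manifold of dimension $n$. Let $D=\sum_{i=1}^l(1-\beta_i)D_i$, with $l\ge0$ and $\beta_i\in(0,1)$, have simple normal crossing support. We write $X\setminus D$ for the complement of the support. Choose defining sections $S_i$, Hermitian metrics on their line bundles, and a small $\delta_0>0$, so that
$$\omega_0^*=\omega_0+\delta_0\sum_i\ddc|S_i|^{2\beta_i}$$
is a model conical K\"ahler metric. Given a smooth closed $(1,1)$-form $\theta\ge0$, we study
\begin{equation}\label{flow}
\left\{\begin{aligned}
\partial_t\omega(t)&=-\Ric(\omega(t))-\omega(t)+\theta+2\pi[D],\\
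\omega(0)&=\omega_0^*.
\end{aligned}\right.
\end{equation}
The metric completion of $(X\setminus D,\omega(t))$ is $X$ itself, with a distance denoted by $d_t$.

\subsection{Convergence and its rate}
We assume that the limiting class is semi-ample. That is, there is a surjective holomorphic map $f:X\to Y$ with connected fibers onto a normal compact K\"ahler space $(Y,\chi)$ of dimension $k$, $1\le k\le n$, such that
\begin{equation}\label{semiample}
f^*\chi\in2\pi c_1(K_X+D)+[\theta].
\end{equation}
The flow then exists for all $t\ge0$. Let $Y^\circ\subset Y_{reg}$ be the dense Zariski open set over which $f$, and its restriction to every intersection of the $D_i$, is a submersion. Put $X^\circ=f^{-1}(Y^\circ)$.

\begin{thm}\label{main}
Assume \eqref{semiample}. There are constants $c,C>0$ and a current $\oc=\chi+\ddc\psi$ on $Y$, independent of $\omega_0$ and with $\psi$ bounded, for which the following hold.
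\begin{itemize}
\item[(1)] $\oc$ is a smooth K\"ahler metric on $Y^\circ$, and $\omega(t)\to f^*\oc$ as currents. The potentials converge exponentially fast in $L^2(X)$.
\item[(2)] The metric completion $(Z,\od)$ of $(Y^\circ,\oc)$ is compact, and for all $t\ge0$,
$$d_{GH}\big((X,d_t),(Z,\od)\big)\le Ce^{-ct}.$$
In particular the diameter of $(X,d_t)$ is uniformly bounded.
\item[(3)] The identity of $Y^\circ$ extends to a homeomorphism $Z\to Y$.
\item[(4)] Identify $Z$ with $Y$. Then, as $t\to\infty$,
\begin{equation}\label{distortion}
\sup_{x,x'\in X}\big|d_t(x,x')-\od(f(x),f(x'))\big|\to0.
\end{equation}
The supremum is at most $Ce^{-ct}$ if $f^*\psi$ is H\"older continuous. This is the case when $Y$ is smooth, and when $D=0$, $\theta=0$ and $f$ is the Iitaka fibration of a semi-ample $K_X$.
\end{itemize}
\end{thm}

Y. Zhang \cite[Theorem 1.2]{Z} studied \eqref{flow} when $f$ is a submersion onto a manifold, $k<n$, $\theta$ is a multiple of $\omega_0$, and $D$ is the pullback of one smooth hypersurface. He proved weak convergence, $C^0$-convergence away from $D$ and a diameter bound. He obtained Gromov-Hausdorff convergence when $k=1$, and raised the problem of removing this restriction. Theorem \ref{main} removes it, together with the hypotheses on $f$, $Y$ and $D$. It also answers the question which ends \cite{Z}; see Section \ref{remarks}. Earlier, Edwards \cite{Ed17} had treated symmetric conical flows on Hirzebruch surfaces. Statements on conical collapsing under additional fiberwise hypotheses appear in \cite{Jo}.

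For $D=0$ and $\theta=0$, Gromov-Hausdorff convergence was conjectured by Song-Tian. After work of B. Wang \cite{Wb}, Li-Tosatti \cite{LT} and others, it was proved by Lee-Tosatti-Zhang \cite{LTZ}, and again by Fong-Liu \cite{FL}. In that case item (3) is due to Sz\'ekelyhidi \cite{Sz}. These convergence theorems are qualitative. They rely on the local convergence of Tosatti-Weinkove-Yang \cite{TWY} and on the RCD structure of the limit. We use neither, and the rates in (2) and (4) are, to our knowledge, new in this case too. In particular all fibers of the Iitaka fibration, singular or not, shrink exponentially fast.

Several ideas below come from earlier work. The basic analytic tool is the Sobolev inequality of Guo-Phong-Song-Sturm \cite{GPSS}, which was also applied to the K\"ahler-Ricci flow in \cite{FL,ZZ}. Comparing distances by lifting Lipschitz functions from the base is the approach of \cite{FL}. That the heat equation preserves Lipschitz bounds along a super Ricci flow is well known \cite{MT}. For (3), related estimates for functions in complex Sobolev spaces are in \cite{Vu}, and finite projections are used in \cite{GSS} to obtain H\"older bounds for distances.

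\subsection{Organization of this paper}
\begin{itemize}
\item Section \ref{weak} proves item (1). The main step is an exponential estimate for the volume forms of the fibers, Lemma \ref{fibervol}.
\item Section \ref{lip} shows that the heat equation turns an integral gradient bound into an almost sharp pointwise one.
\item Section \ref{gh} uses this to move Lipschitz functions between $X$ and $Y^\circ$, and proves item (2).
\item Section \ref{top} proves items (3) and (4).
\item Section \ref{remarks} discusses special cases and the limits of the result.
\end{itemize}

Throughout, $m=n-k$ and $X_y=f^{-1}(y)$. The positive constants $c,C,N$ are independent of $t$ and may change from line to line. We put $\Delta=\tr_\omega\ddc$ and $|\nabla w|^2=\tr_\omega(\sqrt{-1}\partial w\wedge\bar\partial w)$. All lengths are scaled by a fixed factor so that $|\nabla w|\le1$ means that $w$ is $1$-Lipschitz.

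\section{The weak convergence}\label{weak}

\subsection{The limiting metric}
By \eqref{semiample} there is a smooth volume form $\Omega$ such that $\nu=\Omega/\prod_i|S_i|^{2(1-\beta_i)}$ is a probability measure with
$$\ddc\log\nu=f^*\chi-\theta-2\pi[D].$$
Write $\nu=g\omega_0^n$. Then $g\ge c$ and $g\in L^p$ for some $p>1$. Set $V_Y=\int_Y\chi^k$ and $A=\int_{X_y}\omega_0^m$ for $y\in Y^\circ$, and define $F$ and $J_0$ by
$$V_Yf_*\nu=F\chi^k,\qquad f^*\chi^k\wedge\omega_0^m=J_0\,\omega_0^n.$$
Near a point of $X^\circ$ there are coordinates in which $f$ is a projection and the $D_i$ are coordinate hyperplanes in the fiber variables. So $F$ is smooth and positive on $Y^\circ$.

The function $J_0$ is positive on $X^\circ$. It is locally comparable to the sum of the squared moduli of the $k\times k$ minors of $df$, computed in a local embedding of $Y$. Hence $J_0^{-c}$ is integrable for some $c>0$. Since $F(y)=V_Y\int_{X_y}gJ_0^{-1}\omega_0^m$, H\"older's inequality gives, for $p>1$ close to $1$,
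\begin{equation}\label{Lp}
\int_YF^p\chi^k\le C\int_Xg^pJ_0^{1-p}\omega_0^n<\infty,\qquad\text{so}\quad\nu(f^*F>K)\le CK^{-c}.
\end{equation}
By \cite[Theorem 4.1]{EGZ}, applied on a resolution of $Y$, there is therefore a unique bounded $\chi$-plurisubharmonic function $\psi$ with
\begin{equation}\label{limit}
\oc^k=(\chi+\ddc\psi)^k=e^\psi F\chi^k.
\end{equation}
This is the construction of Song-Tian \cite{ST12}. We put $\mu_\infty=e^{f^*\psi}\nu$ and $\om=f_*\mu_\infty=\oc^k/V_Y$. Both are probability measures. We often omit $f^*$ in front of functions.

\subsection{Reduction to a scalar equation}
Let $\omega_t=e^{-t}\omega_0+(1-e^{-t})f^*\chi$ and $V_t=\int_X\omega_t^n$. Then
$$a_t:=\binom nk e^{-mt}AV_Y/V_t=1+O(e^{-t}),\qquad b_t:=n+\dot V_t/V_t=k+O(e^{-t}).$$
The flow is $\omega=\omega(t)=\omega_t+\ddc\varphi$, where $\varphi(0)=\delta_0\sum|S_i|^{2\beta_i}$ and
\begin{equation}\label{ma}
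\mu_t:=\omega^n/V_t=e^u\nu,\qquad u:=\dot\varphi+\varphi.
\end{equation}
On $X\setminus D$ we have
\begin{equation}\label{ueq}
(\partial_t-\Delta)u=\tr_\omega f^*\chi-b_t.
\end{equation}

As in \cite{Z}, the solution is the one constructed in \cite{Sh}; see also \cite{LZ,Wy,Ed15}. The twist enters \eqref{ma} only through the smooth data $\omega_t$ and $\Omega$, so it does not affect the construction. We use the following facts from it.

Let $\nu_\epsilon$ be the probability measure proportional to $\Omega/\prod(|S_i|^2+\epsilon^2)^{1-\beta_i}$. There are smooth solutions $\varphi_\epsilon$ of \eqref{ma} with $\nu_\epsilon$ in place of $\nu$ and with uniformly bounded initial values. Along a sequence $\epsilon\to0$ they converge to $\varphi$, locally smoothly off $D$. For $t\le T$, the corresponding metrics satisfy
\begin{equation}\label{finite}
C_T^{-1}\omega_0\le\omega_\epsilon(t)\le C_T\omega_0^*,\qquad C_T^{-1}\omega_0^*\le\omega(t)\le C_T\omega_0^*.
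\end{equation}
A direct computation shows that $\partial_t\omega_\epsilon=-\Ric(\omega_\epsilon)-\omega_\epsilon+\theta_\epsilon$, where $\theta_\epsilon$ is independent of $t$ and
\begin{equation}\label{thetaeps}
\theta_\epsilon\ge-Cq_\epsilon\omega_0,\qquad q_\epsilon=\sum_i\frac{\epsilon^2}{|S_i|^2+\epsilon^2}.
\end{equation}

\subsection{Uniform bounds}
The bounds in Lemmas \ref{C0} and \ref{schwarz} are adaptations of those in \cite{ST07,ST16,Ed15}.

\begin{lem}\label{C0}
For $t\ge1$ we have $|\varphi|+|u|\le C$ and $\dot u\le C$. The same holds for the approximating flows, uniformly in $\epsilon$.
\end{lem}

\begin{proof}
We work with the approximating flows and omit $\epsilon$. Jensen's inequality gives $\int u\,d\nu\le0$, so $\int\varphi\,d\nu\le C$ for all $t$. As $\varphi$ is $C\omega_0$-plurisubharmonic, $\sup\varphi\le C$. Next,
$$(\partial_t-\Delta)(e^t\dot\varphi-u)=e^t(n-b_t)+b_t-\tr_\omega\omega_0\le Ce^t.$$
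Thus $(e^t-1)\dot\varphi\le\varphi+Ce^t$, and $\dot\varphi,u\le C$ for $t\ge1$.

The density of $\mu_t$ is now bounded in $L^p$. For forms $0<\omega_t\le C\omega_0$, such a bound on the normalized Monge-Amp\`ere measure bounds the oscillation of the potential uniformly \cite{DP,GL}. Since $\sup u\ge0$, we get $|\varphi|\le C$.

The function $z=\partial_t\log\omega^n$ satisfies
$$(\partial_t-\Delta)z=-z-|\partial_t\omega|^2\le-z-z^2/n.$$
Hence $z\le n/(e^t-1)$, and $\dot u\le C$ for $t\ge1$. Finally
$$u(t)+C\ge\int_t^{t+1}u\,ds=\varphi(t+1)-\varphi(t)+\int_t^{t+1}\varphi\,ds\ge-C.\qedhere$$
\end{proof}

In particular the measures $\mu_t$, $\mu_\infty$ and $\nu$ are uniformly comparable for $t\ge1$.

We recall the following case of \cite[Theorem 2.1]{GPSS}. Consider K\"ahler metrics on $X$ with bounded $[\omega]\cdot[\omega_0]^{n-1}$, whose normalized volume forms $\mu$ have densities bounded below by a positive constant and bounded in $L^p$, $p>1$. They satisfy
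\begin{equation}\label{sob}
\Big(\int|w|^{2q}d\mu\Big)^{1/q}\le C\int(|\nabla w|^2+w^2)\,d\mu
\end{equation}
with uniform $q>1$ and $C$. By Lemma \ref{C0} this applies to $\omega_\epsilon(t)$ for $t\ge1$.

\begin{lem}\label{cutoff}
Let $\alpha$ be a closed positive $(1,1)$-current with bounded local potentials on a compact K\"ahler manifold $(M^d,\omega_M)$. Suppose that $\alpha$ is a smooth K\"ahler metric off a proper analytic set $\Sigma$. There are $\eta_j\in C_c^\infty(M\setminus\Sigma)$, independent of $\alpha$, with $0\le\eta_j\le1$, eventually equal to $1$ on each compact subset of $M\setminus\Sigma$, and such that
$$\int(|\nabla\eta_j|^2+|\Delta\eta_j|)\,\alpha^d\le Cj^{-1}[\omega_M]\cdot[\alpha]^{d-1}.$$
Consequently a bounded function on $M\setminus\Sigma$ with gradient in $L^2$ is a $W^{1,2}$-limit of functions in $C_c^\infty(M\setminus\Sigma)$ with the same bound.
\end{lem}

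\begin{proof}
Take a quasi-plurisubharmonic $\ell$, smooth off $\Sigma$ and tending to $-\infty$ along $\Sigma$. Let $\eta_j=\zeta(\ell/j)$, where $\zeta:\mathbb R\to[0,1]$ is smooth, vanishes near $-\infty$ and equals $1$ on $[-1,\infty)$. Write $\zeta=\zeta_1-\zeta_2$ with $\zeta_a$ smooth, convex, nondecreasing, Lipschitz and zero near $-\infty$. Then $\zeta_a(\ell/j)$ is smooth on $M$, and
$$\ddc\zeta_a(\ell/j)\ge-Cj^{-1}\omega_M,\qquad\int\ddc\zeta_a(\ell/j)\wedge\alpha^{d-1}=0.$$
This bounds $\int|\Delta\eta_j|\alpha^d$. Also $\int|\nabla\eta_j|^2\alpha^d=-\int\eta_j\Delta\eta_j\,\alpha^d$. For the last assertion, multiply by $\eta_j$ and mollify.
\end{proof}

Define $J=\binom nk f^*\chi^k\wedge\omega^m/\omega^n$. On $X^\circ\setminus D$ it is the product of the nonzero eigenvalues of $f^*\chi$ with respect to $\omega$.

\begin{lem}\label{schwarz}
For $t\ge1$ we have $f^*\chi\le C\omega(t)$ and
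$$\int_t^{t+1}\!\!\int_X(|\nabla J|^2+|\nabla u|^2)\,d\mu_s\,ds\le C.$$
\end{lem}

\begin{proof}
Let $w=\tr_\omega f^*\chi$, which is bounded on finite time intervals by \eqref{finite}. Locally $\chi$ is the restriction of an ambient K\"ahler metric, and finitely many such charts suffice. Since $\theta\ge0$, the Chern-Lu formula gives, on $X\setminus D$,
$$(\partial_t-\Delta)w\le w+Cw^2-|\nabla df|^2,\qquad(\partial_t-\Delta)\log w\le1+Cw.$$
Also $(\partial_t-\Delta)\varphi\ge w/2-C$ for $t\ge1$. So $(\partial_t-\Delta)(\log w-B\varphi)\le C-w$ for a large constant $B$. Add $\lambda\sum\log|S_i|^2$, apply the maximum principle on $[1,T]$, and let $\lambda\to0$. This gives $w\le C$, independently of $T$.

Now $J=|\Lambda^kdf|^2$ and $|df|\le C$, so $|\nabla J|\le C|\nabla df|$. Together with \eqref{ueq}, this yields
$$(\partial_t-\Delta)(w+u^2)\le C-c(|\nabla J|^2+|\nabla u|^2).$$
Multiply by $\eta_j$ and integrate against $d\mu_s\,ds$, using $\partial_s\mu_s=\dot u\mu_s\le C\mu_s$ and $0\le w+u^2\le C$. Then let $j\to\infty$.
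\end{proof}

\subsection{The volume forms of the fibers}
Let $\mathbb Ew=f_*(w\nu)/f_*\nu$ be the fiberwise average with respect to $\nu$.

\begin{lem}\label{poincare}
If $t\ge1$ and $w$ is bounded and locally Lipschitz on $X^\circ\setminus D$, then
$$\|w-\mathbb Ew\|_{L^1(\nu)}\le Ce^{-ct}\big(\|w\|_\infty+\|\nabla w\|_{L^2(\mu_t)}\big).$$
\end{lem}

\begin{proof}
We may assume $m\ge1$. Let $d'w$ be the differential of $w$ along the fibers. Then $|d'w|^2_{\omega_0}\le C|\nabla w|^2\tr_{\omega_0|X_y}(\omega|_{X_y})$. We have
$$\int_X\omega\wedge\omega_0^{m-1}\wedge f^*\chi^k=e^{-t}AV_Y,\qquad J_0\omega_0^n\le C\mu_t.$$
So the Cauchy-Schwarz inequality gives
\begin{equation}\label{fibergrad}
\int_X|d'w|_{\omega_0}J_0\,\omega_0^n\le Ce^{-t/2}\|\nabla w\|_{L^2(\mu_t)}.
\end{equation}

Let $h:Y\to[0,1]$ be continuous and locally comparable to the sum of the squared moduli of local equations of $Y\setminus Y^\circ$. By the Nullstellensatz, $J_0\ge ch^N$. Moreover $\nu(h<r)+\nu(g>1/r)\le Cr^c$.

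Suppose $h(y)\ge r$. By the implicit function theorem, near each of its points $X_y$ is a graph of bounded slope over a ball of radius $\rho=cr^N$. As $X_y$ has volume $A$, it is covered by $C\rho^{-2m}$ such graphs, even after their radii are shrunk by a fixed factor. It is also connected. Chaining the Euclidean Poincar\'e inequalities on these graphs gives, with a larger $N$,
$$\int_{X_y}|w-\tilde w(y)|\,\omega_0^m\le Cr^{-N}\int_{X_y}|d'w|_{\omega_0}\,\omega_0^m,$$
where $\tilde w(y)$ is the $\omega_0^m$-average. The set $D\cap X_y$ is removable here, since it has real codimension two and $w$ is bounded.

On $\{h\ge r,\ g\le1/r\}$ we have $\nu\le Cr^{-N}J_0\omega_0^n$. Integrating over $y$ and using \eqref{fibergrad}, we obtain, after increasing $N$ again,
$$\|w-\tilde w\|_{L^1(\nu)}\le Cr^{-N}e^{-t/2}\|\nabla w\|_{L^2(\mu_t)}+Cr^c\|w\|_\infty.$$
Take $r=e^{-t/4N}$, and note that $\|w-\mathbb Ew\|_{L^1(\nu)}\le2\|w-\tilde w\|_{L^1(\nu)}$.
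\end{proof}

For $y\in Y^\circ$, the measure $\sigma_{t,y}=e^{mt}A^{-1}(\omega|_{X_y})^m$ has mass one. Put
$$Q=FJe^u/a_t.$$
By the definitions, $Q\nu$ is the measure with base $f_*\nu$ and fiber measures $\sigma_{t,y}$. In other words,
\begin{equation}\label{Q}
\int_{X_y}w\,d\sigma_{t,y}=\mathbb E(wQ)(y),\qquad\mathbb EQ=1.
\end{equation}

\begin{lem}[key lemma]\label{fibervol}
For $t\ge1$, $\displaystyle\int_t^{t+1}\|Q-1\|_{L^1(\nu)}\,ds\le Ce^{-ct}$.
\end{lem}

\begin{proof}
By \eqref{Q}, $\mathbb E(Je^u)=a_t/F$. Splitting $X$ according to whether $F\le K$, we get
$$\|Q-1\|_{L^1(\nu)}\le CK\|Je^u-\mathbb E(Je^u)\|_{L^1(\nu)}+2\nu(F>K).$$
By Lemmas \ref{C0}, \ref{schwarz} and \ref{poincare}, the integral of the first term over $[t,t+1]$ is at most $CKe^{-ct}$. Take $K=e^{ct/2}$ and use \eqref{Lp}.
\end{proof}

\subsection{Convergence of the potentials}
Set
\begin{equation}\label{Lambda}
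v=u-\psi,\qquad\Lambda=JFe^\psi=a_tQe^{-v}.
\end{equation}
Then $v$ is uniformly bounded for $t\ge1$, and $\mu_t=e^v\mu_\infty$.

\begin{prop}\label{potential}
For $t\ge1$, $\|u-\psi\|_{L^2(\nu)}+\|\varphi-\psi\|_{L^2(\nu)}\le Ce^{-ct}$.
\end{prop}

\begin{proof}
We do not yet know that $\oc$ is smooth. However, \eqref{limit} and the mixed Monge-Amp\`ere inequality \cite{Di} give
$$\oc\wedge\beta^{k-1}\ge(e^\psi F\chi^k/\beta^k)^{1/k}\beta^k$$
for every constant positive form $\beta$ in a chart of $Y^\circ$. So the absolutely continuous part of $\oc$ satisfies $\oc_{ac}^k\ge e^\psi F\chi^k$ almost everywhere. By the arithmetic-geometric mean inequality, $\tr_\omega f^*\oc\ge k\Lambda^{1/k}$ as measures on $X^\circ\setminus D$.

By \eqref{ueq}, it follows that $\Delta(-v)\ge k\Lambda^{1/k}-b_t-\dot u$ there. Kato's inequality gives, in the sense of distributions,
$$\Delta e^{-v}\ge e^{-v}(k\Lambda^{1/k}-b_t-\dot u).$$
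Since $k(e^{-v/k}-1)\ge-v$, \eqref{Lambda} implies
$$k\Lambda^{1/k}-b_t\ge-v-C|Q-1|-Ce^{-t}.$$
Integrate against $\eta_j\,d\mu_t\,dt$, with $\eta_j$ given by Lemma \ref{cutoff} for $\Sigma=D\cup(X\setminus X^\circ)$. Recall that $e^{-v}\mu_t=\mu_\infty$ is independent of $t$, and let $j\to\infty$. For $W(t)=-\int v\,d\mu_\infty$ and $1\le t_1<t_2$ we find
$$W(t_2)-W(t_1)\le\int_{t_1}^{t_2}\big(-W+C\|Q-1\|_{L^1(\nu)}+Ce^{-t}\big)\,dt.$$
Lemma \ref{fibervol} and Gronwall's inequality give $W\le Ce^{-ct}$. As $\int e^vd\mu_\infty=1$,
$$W=\int(e^v-1-v)\,d\mu_\infty\ge c\int v^2d\nu.$$
This proves the estimate for $u$. The one for $\varphi$ follows from $\partial_t(e^t(\varphi-\psi))=e^tv$.
\end{proof}

\subsection{Proof of Theorem \ref{main} (1)}
Proposition \ref{potential} gives the convergence. Passing to the limit in Lemma \ref{schwarz}, we get
\begin{equation}\label{positive}
\oc\ge c\chi.
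\end{equation}
Hence $\oc\wedge\chi^{k-1}\le C\oc^k$. By \eqref{limit}, $\ddc\psi$ is locally bounded on $Y^\circ$, so $\psi\in C^{1,\alpha}_{loc}$. A weak solution of the complex Monge-Amp\`ere equation with bounded Laplacian and positive H\"older right-hand side has H\"older continuous second derivatives \cite{Wa}. Schauder theory then shows that $\psi$ is smooth on $Y^\circ$. \qed

\section{Lipschitz functions along the flow}\label{lip}

Let $\lambda_1\ge\dots\ge\lambda_k>0$ be the nonzero eigenvalues of $f^*\oc$ with respect to $\omega(t)$ on $X^\circ\setminus D$. Their product is $\Lambda$. We measure the distance of the flow from its limit by
$$\cE(t)=\int_X\Big(|Q-1|+(\lambda_1-1)_++\Lambda(\lambda_k^{-1}-1)_+\Big)d\mu_t.$$

\begin{lem}\label{defect}
For $t\ge1$, $\int_t^{t+1}\cE(s)\,ds\le Ce^{-ct}$.
\end{lem}

\begin{proof}
Let $e_j$ be the $j$-th elementary symmetric function of the $\lambda_i$. Products of closed positive currents with bounded potentials put no mass on proper analytic sets. Therefore
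\begin{equation}\label{coh}
\int e_j\,d\mu_t=\binom nj\frac{[f^*\chi]^j\cdot[\omega_t]^{n-j}}{V_t}=\binom kj+O(e^{-t}).
\end{equation}
Put $\delta=e^{-t}+\|\Lambda-1\|_{L^1(\mu_t)}$. The nonnegative function $e_1-k\Lambda^{1/k}$ has integral at most $C\delta$. Where $|\Lambda-1|\le1/2$ we have
$$\sum_i(\lambda_i-1-\log\lambda_i)\le e_1-k\Lambda^{1/k}+C|\Lambda-1|.$$
So $|\lambda_i-1|\le C\delta^{1/4}$ for all $i$, outside a set of measure at most $C\delta^{1/2}$. By \eqref{coh}, the integral of each $e_j$ over this exceptional set is at most $C\delta^{1/4}$. As $\lambda_1\le e_1$ and $\Lambda/\lambda_k\le e_{k-1}$, we obtain
$$\cE\le\|Q-1\|_{L^1(\mu_t)}+C\delta^{1/4}.$$
Now integrate in time, using \eqref{Lambda}, Lemma \ref{fibervol} and Proposition \ref{potential}.
\end{proof}

\begin{prop}\label{smoothing}
Let $s\ge1$ and $\tau,\delta\in(0,1]$. Let $w\in W^{1,2}_{loc}(X^\circ\setminus D)$ be bounded, with
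$$\int(|\nabla w|^2_{\omega(s)}-1)_+\,d\mu_s\le\delta.$$
Then there is a function $w'$ on $X$ which is $(1+C\tau+C\delta\tau^{-N})$-Lipschitz for $d_{s+\tau}$ and satisfies
$$\|w'\|_\infty\le\|w\|_\infty,\qquad\|w'-w\|_{L^1(\nu)}\le C\sqrt\tau.$$
\end{prop}

\begin{proof}
By Lemma \ref{cutoff} we may assume $w\in C_c^\infty(X^\circ\setminus D)$, at the cost of doubling $\delta$. We work on the smooth flow $\omega_\epsilon$, with its normalized volume form $\mu$. For $s\le t'<t\le s+\tau$, let $P_{t',t}$ be the solution operator of $\partial_t-\Delta$. We first claim that
\begin{equation}\label{ultra}
\|P_{t',t}\|_{L^1\to L^\infty}\le C(t-t')^{-N}
\end{equation}
uniformly in $s$ and $\epsilon$.

Since $\partial_t\mu=\dot u\mu$ and $\dot u\le C$, a solution $z\ge0$ of the heat equation satisfies
$$\frac d{dt}\int z\,d\mu\le C\int z\,d\mu,\qquad\frac d{dt}\int z^2d\mu\le\int(Cz^2-2|\nabla z|^2)\,d\mu.$$
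The same inequalities hold in reversed time for the adjoint equation $\partial_tz+\Delta z+\dot uz=0$. By \eqref{sob} and H\"older's inequality,
$$\|z\|_2^{2+a}\le C(\|\nabla z\|_2^2+\|z\|_2^2)\|z\|_1^a$$
for some $a>0$. Nash's argument bounds the $L^1\to L^2$ norms of $P_{t',t}$ and of its adjoint by $C(t-t')^{-N}$. Composing over the two halves of $[t',t]$ proves \eqref{ultra}.

Let $w_\epsilon(t)=P_{s,t}w$ and $H=e^{s-t}|\nabla w_\epsilon|^2$. By the Bochner formula, \eqref{thetaeps} and \eqref{finite},
$$(\partial_t-\Delta)H\le C_sq_\epsilon H-c(\Delta w_\epsilon)^2.$$
The maximum principle bounds $H$ independently of $\epsilon$. Hence
\begin{equation}\label{bochner}
(\partial_t-\Delta)H\le Mq_\epsilon-c(\Delta w_\epsilon)^2,
\end{equation}
where $M$ depends on $s$ and $w$ but not on $\epsilon$. We have $q_\epsilon\le l$ and $\|q_\epsilon\|_1\to0$ as $\epsilon\to0$. Duhamel's formula and \eqref{ultra} give
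$$H(s+\tau)\le1+C\tau^{-N}\|(H(s)-1)_+\|_1+M\int_0^\tau\min\{l,Cr^{-N}\|q_\epsilon\|_1\}\,dr.$$
Thus $H(s+\tau)\le1+C\delta\tau^{-N}+o(1)$ as $\epsilon\to0$.

Integrating \eqref{bochner} over space and time gives $\int_s^{s+\tau}\|\Delta w_\epsilon\|_2^2\,dt\le C+o(1)$. Therefore
$$\|w_\epsilon(s+\tau)-w\|_{L^1(\nu_\epsilon)}\le C\sqrt\tau+o(1).$$
By \eqref{finite}, the functions $w_\epsilon(s+\tau)$ are equicontinuous. Any subsequential limit is the required $w'$.
\end{proof}

A function $w$ on $Y^\circ$ can be pulled back to $X$, and
\begin{equation}\label{pullback}
|\nabla f^*w|^2_\omega\le\lambda_1|\nabla w|^2_{\oc}.
\end{equation}
To go in the other direction we average over the fibers.

\begin{lem}\label{average}
Let $t\ge1$, let $w$ be $L$-Lipschitz on $(X,d_t)$, and put $\overline w(y)=\int_{X_y}w\,d\sigma_{t,y}$. Then $\overline w\in W^{1,2}_{loc}(Y^\circ)$, and
\begin{gather*}
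\int(|\nabla\overline w|_{\oc}^2-L^2)_+\,d\om\le CL^2\cE(t),\\
\|w-\overline w\|_{L^1(\nu)}\le C(L+\|w\|_\infty)(e^{-ct}+\cE(t)).
\end{gather*}
\end{lem}

\begin{proof}
The second estimate follows from \eqref{Q} and Lemma \ref{poincare}.

For the first, note that $\overline w=e^{mt}A^{-1}f_*(w\omega^m)$. By Lemma \ref{cutoff}, $d(w\omega^m)=dw\wedge\omega^m$ as currents across $D$. Let $\xi^H$ be the lift of $\xi\in T_yY^\circ$ that is $\omega$-orthogonal to the fibers. Then $\iota_{\xi^H}\omega$ vanishes on $X_y$, so the weak derivative of $\overline w$ is
$$d\overline w(\xi)=\int_{X_y}dw(\xi^H)\,d\sigma_{t,y}.$$
Since $|\xi^H|_\omega^2\le\lambda_k^{-1}|\xi|^2_{\oc}$, we get
$$(|\nabla\overline w|^2-L^2)_+\le L^2\int_{X_y}(\lambda_k^{-1}-1)_+\,d\sigma_{t,y}.$$
Integrate over $y$. The measure with base $\om$ and fiber measures $\sigma_{t,y}$ is $Q\mu_\infty=a_t^{-1}\Lambda\mu_t$, which gives the claim.
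\end{proof}

\begin{lem}\label{smoothingY}
Let $\tau\in(0,1]$ and $\delta\in(0,1/3]$. Let $w\in W^{1,2}_{loc}(Y^\circ)$ be bounded, with $\int(|\nabla w|_{\oc}^2-1)_+d\om\le\delta$. Then there is a $(1+C\tau+C\delta\tau^{-N})$-Lipschitz function $w'$ on $(Y^\circ,\od)$ with $\|w'-w\|_{L^1(\om)}\le C\sqrt\tau$.
\end{lem}

\begin{proof}
By Lemma \ref{cutoff}, applied on a resolution of $Y$, we may assume $w\in C_c^\infty(Y^\circ)$ after doubling $\delta$. By Lemma \ref{defect} there are $s_j\to\infty$ with $\cE(s_j)+\cE(s_j+\tau)\to0$. By \eqref{pullback} and Proposition \ref{potential}, for large $j$ the function $f^*w$ satisfies the hypothesis of Proposition \ref{smoothing} at time $s_j$, with $3\delta$ in place of $\delta$.

We obtain uniformly bounded functions $w_j$ which are $L$-Lipschitz for $d_{s_j+\tau}$, with $L=1+C\tau+C\delta\tau^{-N}$. By Lemma \ref{average}, their averages satisfy
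$$\int(|\nabla\overline w_j|^2-L^2)_+\,d\om\to0,\qquad\|\overline w_j-w\|_{L^1(\om)}\le C\sqrt\tau+o(1).$$
Let $w'$ be a weak $W^{1,2}$-limit of a subsequence. By convexity, $|\nabla w'|\le L$ almost everywhere. Since $\od$ is the length distance of $Y^\circ$, $w'$ is $L$-Lipschitz.
\end{proof}

\section{Gromov-Hausdorff convergence}\label{gh}

\begin{lem}\label{balls}
Every ball of radius $r\le1$ in $(X,d_t,\mu_t)$, $t\ge1$, or in $(Z,\od,\om)$ has measure at least $cr^N$. Consequently these spaces have uniformly bounded diameter, and $Z$ is compact.
\end{lem}

\begin{proof}
Letting $\epsilon\to0$ gives \eqref{sob} for $\omega(t)$ and $w\in C_c^\infty(X\setminus D)$. Apply it to pullbacks of functions in $C_c^\infty(Y^\circ)$, at times $t_j\to\infty$ with $\cE(t_j)\to0$. By \eqref{pullback} we get \eqref{sob} on $(Y^\circ,\oc)$. By Lemma \ref{cutoff}, both inequalities extend to bounded Lipschitz functions.

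Let $V(r)$ be the measure of the ball of radius $r$ about a point where the metric is smooth. The test function $(1-\operatorname{dist}/r)_+$ gives $V(r/2)^{1/q}\le Cr^{-2}V(r)$. Since $V(2^{-j}r)^{q^{-j}}\to1$, iteration gives $V(r)\ge cr^{2q/(q-1)}$. Such centers are dense. The last assertions follow because the spaces are length spaces of total mass one.
\end{proof}

\begin{prop}\label{transfer}
For large $t$ the following hold with $\varepsilon=Ce^{-ct}$.
\begin{itemize}
\item[(a)] If $w$ is $1$-Lipschitz on $(Y^\circ,\od)$, there is a $(1+\varepsilon)$-Lipschitz $w'$ on $(X,d_t)$ with $\|w'-f^*w\|_{L^1(\nu)}\le\varepsilon$.
\item[(b)] If $w$ is $1$-Lipschitz on $(X,d_t)$, there is a $(1+\varepsilon)$-Lipschitz $w'$ on $(Y^\circ,\od)$ with $\|f^*w'-w\|_{L^1(\nu)}\le\varepsilon$.
\end{itemize}
\end{prop}

\begin{proof}
After subtracting a constant, $|w|\le C$. Let $c_1$ be the exponent in Lemma \ref{defect}, and let $N$ be as in Proposition \ref{smoothing}. Put
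$$\tau=e^{-c_1t/(2N+2)},\qquad\delta=Ce^{-c_1t}/\tau.$$
Then $\delta\tau^{-N}\le Ce^{-c_1t/2}$. Every interval of length $\tau$ in $[t-1,t+1]$ contains a time $s$ with $\cE(s)\le\delta$.

For (a), choose such an $s\in[t-2\tau,t-\tau]$. By \eqref{pullback}, we may apply Proposition \ref{smoothing} to $f^*w$ from time $s$ to time $t$.

For (b), choose such an $s\in[t+\tau,t+2\tau]$. Apply Proposition \ref{smoothing} to $w$ from time $t$ to time $s$, and divide the result by the Lipschitz bound given there. Average it over the fibers by Lemma \ref{average}. Then apply Lemma \ref{smoothingY} with $C\delta$ in place of $\delta$. Each step changes the function by an exponentially small amount in $L^1(\nu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (2)]
By \eqref{finite} and Lemma \ref{balls}, it suffices to treat large $t$. Let $N$ be as in Lemma \ref{balls}, and put $r=\varepsilon^{1/(2N+2)}$. Choose $r$-nets $\{x_i\}$ of $(X,d_t)$ and $\{y_j\}$ of $(Y^\circ,\od)$, each with at most $Cr^{-N}$ points.

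Apply Proposition \ref{transfer} to all the functions $d_t(x_i,\cdot)$ and $\od(y_j,\cdot)$. Let $G\subset X^\circ\setminus D$ be the set where each of them differs from its approximation by at most $r$. Then
$$\nu(X\setminus G)\le Cr^{-N-1}\varepsilon=Cr^{N+1}.$$
By Lemma \ref{balls}, $G$ is $r$-dense in $(X,d_t)$ and $f(G)$ is $r$-dense in $Z$.

Given $x,x'\in G$, pick $x_i$ with $d_t(x_i,x)\le r$. Then
$$d_t(x,x')\le d_t(x_i,x')-d_t(x_i,x)+2r\le(1+\varepsilon)\od(f(x),f(x'))+4r.$$
The same argument with the $y_j$ gives the reverse estimate. As the diameters are bounded,
\begin{equation}\label{onG}
|d_t(x,x')-\od(f(x),f(x'))|\le Cr\qquad(x,x'\in G).
\end{equation}
Hence the Gromov-Hausdorff distance is at most $Cr$.
\end{proof}

\section{The topology of the limit}\label{top}

We begin with a local fact about bounded potentials. Write $h_E$ for the Lebesgue average of $h$ over $E$.

\begin{lem}\label{lebesgue}
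Let $\Psi$ be bounded and plurisubharmonic near $0\in\mathbb C^k$. Let $h\in W^{1,2}$ be real, with $\sqrt{-1}\partial h\wedge\bar\partial h\le\ddc\Psi$. If $E_r\subset B(0,r)$ has Lebesgue measure at least $r^N$, then $h_{E_r}-h_{B(0,r)}\to0$ as $r\to0$.
\end{lem}

\begin{proof}
Let $\mathfrak n(x,s)=c_ks^{2-2k}\int_{B(x,s)}\Delta\Psi$ be the derivative, with respect to $\log s$, of the mean of $\Psi$ over $\partial B(x,s)$. It is nonnegative and nondecreasing in $s$. As $\Psi$ is bounded, $\int_0\mathfrak n(0,s)\,ds/s<\infty$. Hence
\begin{equation}\label{small}
\mathfrak n(0,s)\log(1/s)\to0\qquad(s\to0).
\end{equation}

We claim that for $s<r$,
\begin{equation}\label{logscale}
|h_{B(x,s)}-h_{B(x,r)}|^2\le\mathfrak n(x,r)\log(r/s).
\end{equation}
Mollification preserves the hypothesis, so we may assume that $h$ and $\Psi$ are smooth. On a complex line through $x$ with coordinate $e^{\tau+\sqrt{-1}\vartheta}$, the hypothesis gives $(\partial_\tau h)^2\le(\partial_\tau^2+\partial_\vartheta^2)\Psi$. So the means $\hat h(\tau)$ and $\hat\Psi(\tau)$ over $\partial B(x,e^\tau)$ satisfy $(\hat h')^2\le\hat\Psi''$. Therefore
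$$|\hat h(\tau_1)-\hat h(\tau_0)|^2\le(\tau_1-\tau_0)\hat\Psi'(\tau_1)\qquad(\tau_0<\tau_1).$$
Averaging over the pairs of radii $(as,ar)$, $0<a<1$, proves \eqref{logscale}.

For $x\in B(0,r)$ we have $\mathfrak n(x,r)\le C\mathfrak n(0,3r)$. The Poincar\'e inequality gives $|h_{B(x,r)}-h_{B(0,r)}|^2\le C\mathfrak n(0,3r)$. Take $s=r^{N+1}$. By \eqref{small} and \eqref{logscale},
$$\sup_{x\in B(0,r)}|h_{B(x,s)}-h_{B(0,r)}|\to0.$$
Finally, the function $x\mapsto h(x)-h_{B(x,s)}$ has $L^2$-norm at most $Cs$ near $0$. Its average over $E_r$ is thus at most $Csr^{-N/2}$ in absolute value, which tends to $0$.
\end{proof}

Fix a distance $d_Y$ on $Y$ which is locally bi-Lipschitz to the Euclidean distance in local embeddings. By \eqref{positive} and Lemma \ref{schwarz},
\begin{equation}\label{dY}
d_Y\le C\od\quad\text{on }Y^\circ,\qquad d_Y(f(x),f(x'))\le Cd_t(x,x')\quad(t\ge1).
\end{equation}

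\begin{proof}[Proof of Theorem \ref{main} (3)]
By \eqref{dY} the identity of $Y^\circ$ extends to a Lipschitz map $\Phi:Z\to Y$. Since $Z$ is compact, $\Phi$ is surjective, and it suffices to show that each fiber $\Gamma=\Phi^{-1}(y)$ is a single point.

Let $U_i$ be a decreasing basis of connected neighborhoods of $y$. Since $Y$ is normal, $U_i\cap Y^\circ$ is connected. The set $\Gamma$ is the intersection of the closures of these sets in $Z$, so $\Gamma$ is connected. We will show that it is also finite.

Choose a neighborhood $U$ of $y$ and a finite branched covering $\pi:U\to B$, of some degree $d$, onto a ball in $\mathbb C^k$, with $\pi(y)=0$. After shrinking, $\pi$ is holomorphic near $\overline U$, and $\oc=\ddc\phi$ on $U$ with $\phi$ bounded. For Borel sets $E\subset B$,
\begin{equation}\label{measure}
\om(\pi^{-1}E)\le C|E|^c.
\end{equation}
Indeed, write $(\pi\circ f)^*\omega_{\mathbb C^k}^k\wedge\omega_0^m=J_1\omega_0^n$. The integral of $J_1$ over $(\pi\circ f)^{-1}E$ is at most $C|E|$. As for $J_0$, a negative power of $J_1$ is integrable. Since $g\in L^p$, H\"older's inequality gives \eqref{measure}.

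Suppose that $\Gamma$ contains $d+1$ distinct points $p_0,\dots,p_d$, with mutual distances larger than $2b>0$. The functions $\zeta_j=(1-\od(p_j,\cdot)/b)_+$ have disjoint supports. Let $B'\subset B$ be the union of the branch locus and $\pi(U\setminus Y^\circ)$, a proper analytic set. For $z\in B\setminus B'$ define
$$h_j(z)=\sum_{\pi(y')=z}\zeta_j(y'),\qquad\Psi(z)=db^{-2}\sum_{\pi(y')=z}\phi(y').$$
Then
\begin{equation}\label{sum}
\sum_{j=0}^dh_j\le d,\qquad\sqrt{-1}\partial h_j\wedge\bar\partial h_j\le\ddc\Psi.
\end{equation}
The function $\Psi$ extends to a bounded plurisubharmonic function on $B$. The bounded functions $h_j$ therefore lie in $W^{1,2}_{loc}(B)$, and \eqref{sum} holds on $B$.

By \eqref{dY}, the set $E_r=\pi(B_Z(p_j,cr)\cap Y^\circ)\setminus B'$ lies in $B(0,r)$ if $c$ is small. By Lemma \ref{balls} and \eqref{measure}, $|E_r|\ge r^N$ for some $N$ and all small $r$. On $E_r$ we have $h_j\ge1-cr/b$. Lemma \ref{lebesgue} gives
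$$\liminf_{r\to0}(h_j)_{B(0,r)}\ge1\qquad(j=0,\dots,d).$$
Summing over $j$ contradicts \eqref{sum}. So $\Gamma$ is finite and connected, hence a point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (4)]
Let $G$ and $r=Ce^{-ct}$ be as in \eqref{onG}. Every $x\in X$ lies within $d_t$-distance $r$ of some $x_1\in G$, and $d_Y(f(x),f(x_1))\le Cr$ by \eqref{dY}. So the supremum in \eqref{distortion} is at most
$$Cr+2\sup\{\od(y,y'):d_Y(y,y')\le Cr\}.$$
This tends to zero by (3).

Suppose now that $f^*\psi\in C^\alpha(X)$. It remains to show that $\od\le Cd_Y^c$. We use an argument of Y. Li \cite{Li}. For $y\in Y$, the continuous function $\rho=\od(y,f(\cdot))$ satisfies $\sqrt{-1}\partial\rho\wedge\bar\partial\rho\le f^*\oc$. Integrating by parts against a cutoff function shows that on $\omega_0$-balls
$$\int_{B(x,s)}|\nabla\rho|_{\omega_0}^2\,\omega_0^n\le Cs^{2n-2+\alpha}.$$
Morrey's lemma gives $\od(f(x),f(x'))\le Cd_{\omega_0}(x,x')^{\alpha/2}$. By the \L ojasiewicz inequality, any pair $(x,x')$ lies within distance $Cd_Y(f(x),f(x'))^c$ of a pair $(x_1,x_1')$ with $f(x_1)=f(x_1')$. The triangle inequality now gives $\od\le Cd_Y^c$, with a smaller $c$.

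If $Y$ is smooth, then $\psi$ is H\"older continuous by \eqref{Lp} and Ko\l odziej's theorem for $L^p$ densities \cite{Ko}. If $D=0$, $\theta=0$ and $f$ is the Iitaka fibration of a semi-ample $K_X$, then \cite[Theorem 3.1]{LTZ} states that $\psi$ is H\"older continuous for the distance induced by the Fubini-Study metric. In both cases $f^*\psi$ is H\"older continuous.
\end{proof}

\section{Remarks on special cases and on the rate}\label{remarks}

\begin{itemize}
\item[(a)] In the setting of \cite[Theorem 1.2]{Z} one has $\theta=\omega_0/T_{max}$, and $Y^\circ$ is the complement of the cone divisor on $Y$. Up to a constant factor, \eqref{limit} is the limiting equation of that paper, so $\oc$ is its conical metric. As $Y$ is smooth, the supremum in \eqref{distortion} decays exponentially, whatever the dimension of $Y$.

\item[(b)] The last section of \cite{Z} considers a projective manifold and the contraction $f:X\to Y$ determined by a finite-time singularity of the K\"ahler-Ricci flow. It asks whether, for birational $f$, the twisted flow with limiting class $[f^*\chi]$ converges in the Gromov-Hausdorff topology to the completion of the limiting metric. This is the case $D=0$, $\theta>0$, $k=n$ of Theorem \ref{main}, so the answer is yes. The same holds when $f$ is a Fano fibration with singular fibers.

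\item[(c)] No rate faster than exponential holds in general. Let $X$ be the product of a negative K\"ahler-Einstein manifold $(Y,\oc)$ and a flat torus $(E,\omega_E)$. Then $\omega(t)=\oc+e^{-t}\omega_E$ solves the flow. Comparing covering numbers at a small multiple of the scale $e^{-t/2}$ shows that $d_{GH}\ge ce^{-t/2}$.

\item[(d)] We have not found the best exponent in (2). For singular $Y$ and general $D$ and $\theta$, the exponential rate in (4), unlike the one in (2), is conditional on the H\"older continuity of $f^*\psi$. We also do not extend the local $C^0$-convergence of \cite[Theorem 1.2 (2.2)]{Z} to the present generality.
\end{itemize}

\end{document}
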